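# Liouville equations and Sobolev embeddings on irrational noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg proved that $\Delta u=\mu e^u-a$ has a smooth self-adjoint solution in the irrational rotation algebra $A_\theta$ when $\mu>0$ and $a$ is positive and invertible. We show that, for every real $\mu\ne0$ and every smooth self-adjoint $a$, the equation is solvable if and only if $\mu\,\tau(a)>0$. The corresponding criterion holds when $\mu$ is replaced by any nonzero smooth semidefinite element, although it is false on the commutative torus. We also treat sign-changing coefficients. The main tool is a sharp Bernstein inequality governed by the continued fraction of $\theta$. It implies that the Moser–Trudinger inequality holds with every exponent, and that $H^1\subset A_\theta$ exactly when $\theta$ is a Brjuno number.

## 1. Introduction

Throughout, $\theta$ is irrational and $e(t)=e^{2\pi it}$. The simple $C^*$-algebra $A_\theta$ is generated by unitaries with $UV=e(\theta)VU$. It has a faithful tracial state $\tau$. We write $\|x\|$ for the $C^*$-norm and $\|x\|_p=\tau(|x|^p)^{1/p}$.

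For $k\in\mathbb Z^2$ put $W_k=U^{k_1}V^{k_2}$, $\hat x(k)=\tau(W_k^*x)$ and $|k|=\max(|k_1|,|k_2|)$. The $W_k$ form an orthonormal basis of $L^2=L^2(A_\theta,\tau)$. Define
$$\delta_jW_k=2\pi ik_jW_k,\qquad \Delta=\delta_1^2+\delta_2^2,\qquad \|\nabla x\|_2^2=\|\delta_1x\|_2^2+\|\delta_2x\|_2^2 .$$
The Sobolev space $H^s\subset L^2$ has norm $\|x\|_{H^s}^2=\sum_k(1+|k|)^{2s}|\hat x(k)|^2$. The smooth algebra $A_\theta^\infty$ consists of the elements with rapidly decreasing Fourier coefficients, and $\mathcal A$ denotes its self-adjoint part.

Given $h,a\in\mathcal A$, we look for $u\in\mathcal A$ satisfying
$$\Delta u=h\circ e^u-a,\qquad\text{where } h\circ x=\tfrac12(hx+xh). \tag{1}$$
We call $h$ *semidefinite* if $h\ge0$ or $h\le0$, and *indefinite* otherwise.

### Previous results

Rosenberg [R, Theorem 4.4] proved that (1) is solvable when $h$ is a positive scalar and $a$ is positive and invertible. He proved uniqueness when $a$ is also a scalar [R, Theorem 4.3].

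For $a=0$ and $h\neq0$, equation (1) is his analogue of the prescribed curvature equation (his $h$ is our $-h$). On the commutative torus it is solvable if and only if $h$ changes sign and $\int h>0$, by Kazdan and Warner [KW, §5]. Rosenberg proved that $h$ must be indefinite [R, Proposition 4.2]. He left open both existence and the necessity of the trace condition.

Later nonlinear work concerns harmonic unitaries [Li] and evolution equations [Mc, YY]. I know of no improvement of Rosenberg's results on (1).

The known embedding theorems on $A_\theta$ have the classical exponents. They include the Sobolev theory of Xiong, Xu and Yin [XXY], its recent endpoint cases [E1], and the critical exponential embedding [E2]. Likewise, the Nikolskii inequality of [RST] gives $\|x\|\le CN\|x\|_2$ for polynomials of degree $N$.

### New results

**Theorem 1.** *Let $\theta$ be any irrational number and let $h,a\in\mathcal A$ with $h\ne0$.*

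**(a)** *If $h$ is semidefinite, then (1) is solvable if and only if $\tau(h)\tau(a)>0$. The set of solutions is compact in $A_\theta^\infty$. If $h$ is a positive scalar, the solution is unique.*

**(b)** *If $h$ is indefinite and invertible, then (1) is solvable whenever $\tau(a)<0$.*

**(c)** *Let $a=0$. If (1) is solvable, then $h$ is indefinite and $\tau(h)>0$. For invertible $h$, these two conditions are also sufficient.*

The invertible elements are open and dense in $\mathcal A$ for the $C^*$-norm, because $A_\theta$ has real rank zero [BKR].

For $h\le0$, equation (1) is the mean field equation. Classically its solutions can blow up when $-\tau(a)$ approaches a positive multiple of $8\pi$. In fact, **the existence statement in Theorem 1(a) is false for $\theta=0$**. To see this, let $-\Delta g=\delta_0-1$ on $\mathbb R^2/\mathbb Z^2$, with $\delta_0$ the Dirac mass. The function $h=-e^{-8\pi g}\le 0$ is smooth, since near $0$ it is $(x_1^2+x_2^2)^2$ times a smooth function. If $u$ solved (1) with $a=-8\pi$, then $w=u-8\pi g$ would solve $\Delta w+e^w=8\pi\delta_0$. That equation has no solution on a rectangular torus [LW].

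So the proof must use the irrationality of $\theta$. Let $1=q_0\le q_1<q_2<\cdots$ be the denominators of the convergents of $\theta$. For real $N\ge1$ set
$$\Lambda(N)=\min\bigl(N^2/q_n,\ q_{n+1}\bigr)\qquad\text{if } q_n\le N<q_{n+1}.$$
The function $\Lambda$ is continuous and nondecreasing. The ratio $\Lambda(N)/N^2$ is nonincreasing and tends to $0$.

**Theorem 2.** **(a)** *The best constant $B(N)$ in the inequality $\|x\|^2\le B(N)\|x\|_2^2$, for $\hat x$ supported in $\{|k|\le N\}$, satisfies*
$$\Lambda(N)/768\le B(N)\le 96\,\Lambda(N).$$

**(b)** *$H^1\subset A_\theta$ if and only if $\theta$ satisfies the Brjuno condition $\sum_n q_n^{-1}\log q_{n+1}<\infty$. For $0<s<1$, $H^s\subset A_\theta$ if and only if $\sum_n q_{n+1}^{1-s}q_n^{-s}<\infty$. These inclusions are compact when they hold.*

**(c)** *For every irrational $\theta$ and every $\beta>0$,*
$$\sup\{\tau(e^{\beta v^2}) : v\in\mathcal A,\ \tau(v)=0,\ \|\nabla v\|_2\le1\}<\infty .$$

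For almost every $\theta$ one has $q_{n+1}=q_n^{1+o(1)}$. Then (b) says that $H^s\subset A_\theta$ exactly when $s>1/2$, as on a circle. On the commutative torus, (c) holds only for $\beta\le4\pi$ [Mo, F].

Part (b) also corrects the assertion in [R, Theorem 3.2] that $H^1\not\subset A_\theta$. The reduction to the commutative case given there applies to the $\ell^1$-norm of the Fourier coefficients, but not to the $C^*$-norm.

I do not know whether invertibility can be dropped in Theorem 1(b) and (c). It can be dropped for the other natural ordering of the product,
$$h\star e^u=\int_0^1e^{su}he^{(1-s)u}\,ds .$$

**Theorem 3.** *Let $h,a\in\mathcal A$ with $h\ne0$, and consider $\Delta u=h\star e^u-a$. If $\tau(a)<0$, this equation has a solution in $\mathcal A$ if and only if $h\not\ge0$. If $a=0$, it has one if and only if $h$ is indefinite and $\tau(h)>0$.*

## 2. The Bernstein inequality

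Write $\langle t\rangle$ for the distance from $t$ to $\mathbb Z$, and put $r_n=\sqrt{q_nq_{n+1}}$. We use the following standard facts about continued fractions:
$$q_{n+2}\ge2q_n,\qquad \langle q_n\theta\rangle<\frac1{q_{n+1}},\qquad \langle j\theta\rangle\ge\frac1{2q_n}\quad(0<|j|<q_n). \tag{2}$$
In particular $r_{n+1}\ge\sqrt2\,r_n$.

Represent $A_\theta$ on $\ell^2(\mathbb Z)$ by $(U\xi)(j)=e(j\theta)\xi(j)$ and $(V\xi)(j)=\xi(j-1)$. This representation is isometric, since $A_\theta$ is simple.

**Lemma 4.** *If $\hat x$ is supported in $\{|k|\le N\}$, then $\|x\|^2\le96\Lambda(N)\|x\|_2^2$.*

*Proof.* We use the large sieve inequality [MV]: if $\langle t_i-t_j\rangle\ge\eta$ for $i\ne j$, then
$$\sum_j\Bigl|\sum_{m=0}^{q-1}c_me(mt_j)\Bigr|^2\le(q+\eta^{-1})\sum_m|c_m|^2 .$$

Let $q$ be one of the $q_n$, and suppose first that $\hat x$ is supported in $[0,q)^2$. Then
$$(x\xi)(j)=\sum_{l=0}^{q-1}f_l(j\theta)\xi(j-l),\qquad f_l(t)=\sum_{m=0}^{q-1}\hat x(m,l)e(mt).$$
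Let $J$ be a set of $q$ consecutive integers. By (2) and the large sieve,
$$\sum_{j\in J}\sum_l|f_l(j\theta)|^2\le3q\|x\|_2^2.$$
The Cauchy–Schwarz inequality now gives
$$\sum_{j\in J}|(x\xi)(j)|^2\le3q\|x\|_2^2\sum_{i\in J\cup(J-q)}|\xi(i)|^2 .$$
Summing over a partition of $\mathbb Z$ into such sets $J$, we get $\|x\|^2\le6q\|x\|_2^2$. Multiplication by a unitary $W_k$ extends this bound to every translate of $[0,q)^2$.

The set $\{|k|\le N\}$ is covered by $\lceil3N/q\rceil^2$ disjoint translates. So in general, by the triangle and Cauchy–Schwarz inequalities,
$$\|x\|^2\le6q\lceil3N/q\rceil^2\|x\|_2^2 .$$
Let $q_n\le N<q_{n+1}$. The choice $q=q_n$ gives the constant $96N^2/q_n$, and $q=q_{n+1}$ gives $54q_{n+1}$. ∎

For a state $\varphi$ put $S_\varphi(N)=\sum_{|k|\le N}|\varphi(W_k)|^2$. The next lemma provides a single state that is extremal, up to a constant, at all scales.

**Lemma 5.** *There is a state $\varphi$ on $A_\theta$ with $S_\varphi(N)\ge\Lambda(N)/768$ for all $N\ge1$.*

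*Proof.* Put $D_n=\lfloor\sqrt{q_{n+1}/q_n}\rfloor\ge1$. Fix $L$, and consider the set of Ostrowski-type sums
$$P=\Bigl\{\sum_{m=0}^Ld_mq_m:\ d_m\in\mathbb Z,\ 0\le d_m<D_m\Bigr\}.$$
Since $D_nq_n\le q_{n+1}$, induction gives $\sum_{m<n}(D_m-1)q_m<q_n$. Hence each element of $P$ determines its digits $d_m$.

Let $\varphi_L$ be the vector state of $|P|^{-1/2}1_P$. Then
$$\varphi_L(U^lV^b)=|P|^{-1}\sum_{j\in P\cap(P+b)}e(lj\theta).$$

Let $n\le L$ and $q_n\le N\le r_n$. Each element of $P$ is uniquely a sum $s+t$ with $s\in P'$ and $t\in P''$, where $P'\subset[0,q_n)$ uses the digits $m<n$ and $P''$ uses the digits $m\ge n$. For $t,t'\in P''$, (2) gives
$$\langle(t-t')\theta\rangle\le\sum_{m\ge n}\frac{D_m}{q_{m+1}}\le\sum_{m\ge n}\frac1{r_m}\le\frac4{r_n}. \tag{3}$$

Put $K=\max(1,\lfloor N/8\rfloor)$, so that $N/16\le K\le N$. The Fejér kernel
$$F_K(y)=\sum_{|l|<K}(1-|l|/K)e(ly)$$
is nonnegative, and is at least $K/3$ when $\langle y\rangle\le1/(2K)$. Therefore $F_K((t-t')\theta)\ge K/3$ for all $t,t'\in P''$. This follows from (3) if $K>1$, and is trivial if $K=1$. Moreover,
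$$S_{\varphi_L}(N)\ge|P|^{-2}\sum_{|b|\le N}\ \sum_{j,j'\in P\cap(P+b)}F_K((j-j')\theta). \tag{4}$$

Put $I=\lceil N/(4q_n)\rceil$. Then $Iq_n\le N$ and $I-1\le D_n/2$. Choose $s,s'\in P'$, an integer $0\le i<I$, and $t,t'\in P''$ whose $n$-th digits are at least $i$. There are at least $|P'|^2\,I\,|P''|^2/4=I|P|^2/4$ such choices. Set
$$b=s-s'+iq_n,\qquad j=s+t,\qquad j'=s+t' .$$
Then $|b|\le N$ and $j,j'\in P\cap(P+b)$. The digits of $j$, $j'$ and $j-b$ determine $(s,s',i,t,t')$, so distinct choices give distinct terms of (4). Each of these terms is at least $K/3$. Hence
$$S_{\varphi_L}(N)\ge\frac{IK}{12}\ge\frac{N^2}{768\,q_n}.$$

For $r_n\le N<q_{n+1}$, monotonicity gives $S_{\varphi_L}(N)\ge S_{\varphi_L}(r_n)\ge q_{n+1}/768$. Any weak-$*$ cluster point of the $\varphi_L$ as $L\to\infty$ has the required property. ∎

*Proof of Theorem 2(a).* The upper bound is Lemma 4. For the lower bound, take $x=\sum_{|k|\le N}\overline{\varphi(W_k)}W_k$ with $\varphi$ from Lemma 5. Then $\|x\|\ge\varphi(x)=S_\varphi(N)=\|x\|_2^2$, so $B(N)\ge S_\varphi(N)$. ∎

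## 3. Sobolev and Moser–Trudinger inequalities

For $j\ge0$, let $x_j$ be the part of the Fourier series of $x$ with $2^{j-1}<|k|\le2^j$. Lemma 4 and Cauchy–Schwarz give, for any set $J$ of indices,
$$\sum_{j\in J}\|x_j\|\le C_s\Bigl(\sum_{j\in J}4^{-js}\Lambda(2^j)\Bigr)^{1/2}\|x\|_{H^s}. \tag{5}$$

*Proof of Theorem 2(b).* Let $\Sigma_s=\sum_{j\ge0}4^{-js}\Lambda(2^j)$. If $\Sigma_s<\infty$, then (5) shows that $H^s\subset A_\theta$ and that the inclusion is a norm limit of finite-rank maps.

Conversely, suppose $H^s\subset A_\theta$. The inclusion is bounded by the closed graph theorem. So the state $\varphi$ of Lemma 5 is bounded on $H^s$, and
$$\Sigma_s\le768\sum_j4^{-js}S_\varphi(2^j)\le C_s\sum_k(1+|k|)^{-2s}|\varphi(W_k)|^2<\infty .$$

It remains to decide when $\Sigma_s$ is finite, or equivalently when $\int_1^\infty\Lambda(N)N^{-2s-1}dN$ is finite. We have $\Lambda(N)=N^2/q_n$ on $[q_n,r_n]$ and $\Lambda(N)=q_{n+1}$ on $[r_n,q_{n+1}]$.

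For $s=1$, the first interval contributes $(2q_n)^{-1}\log(q_{n+1}/q_n)$ and the second at most $(2q_n)^{-1}$. Since $\sum_n(1+\log q_n)/q_n<\infty$ by (2), convergence is equivalent to the Brjuno condition.

For $0<s<1$, the two intervals contribute at most $C_sq_{n+1}r_n^{-2s}=C_sq_{n+1}^{1-s}q_n^{-s}$. In the other direction, the intervals $[r_n,\sqrt2\,r_n)$ are disjoint, and the $n$-th contributes at least $c_sq_{n+1}r_n^{-2s}$. ∎

Let $\Pi_N$ be the Fourier projection onto $\{|k|\le N\}$. It preserves self-adjointness. Apply (5) with $s=1$ to $\Pi_Nv$. Only indices $j\le1+\log_2N$ occur, and $4^{-j}\Lambda(2^j)\to0$. Hence **for every $\varepsilon>0$** there is $C_\varepsilon>0$, depending on $\theta$, such that
$$\|\Pi_Nv\|^2\le(C_\varepsilon+\varepsilon\log N)\|\nabla v\|_2^2\qquad(N\ge1,\ \tau(v)=0). \tag{6}$$
We also have the elementary tail bounds
$$\|v-\Pi_Nv\|_2\le\frac{\|\nabla v\|_2}N,\qquad \|v-\Pi_Nv\|\le\sum_{|k|>N}|\hat v(k)|\le\frac{C\|\Delta v\|_2}{N}. \tag{7}$$
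Together, (6) and (7) form an inequality of Brezis–Gallouet type [BG]. The new feature is that the coefficient of the logarithm is arbitrarily small.

Next we recall Connes' joint distribution device [C]. Let $x,y\in A_\theta$ be self-adjoint. Left multiplication by $x$ and right multiplication by $y$ commute on $L^2$. Their joint spectral measure $\nu$ at the vector $1$ is a compactly supported probability measure with $\tau(f(x)g(y))=\int f(s)g(t)\,d\nu$. Thus, for continuous real $f$ and $g$,
$$\tau\bigl((f(x)-f(y))(g(x)-g(y))\bigr)=\int(f(s)-f(t))(g(s)-g(t))\,d\nu(s,t). \tag{8}$$
In particular, $\|f(x)-f(y)\|_2\le\|x-y\|_2$ when $f$ is $1$-Lipschitz.

*Proof of Theorem 2(c).* Let $\varepsilon=1/\beta$. For $t\ge\sqrt{C_\varepsilon}$ put $N=\exp(\beta(t^2-C_\varepsilon))$. By (6), $\|\Pi_Nv\|\le t$. So $f(\Pi_Nv)=0$ for $f(s)=(|s|-t)_+$.

Let $\rho$ be the spectral distribution of $v$ with respect to $\tau$. Then
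$$\rho\{|s|>t+1\}\le\|f(v)\|_2^2\le\|v-\Pi_Nv\|_2^2\le e^{2\beta C_\varepsilon}e^{-2\beta t^2}.$$
This bounds $\int e^{\beta s^2}d\rho$ independently of $v$. ∎

Since $s\le\varepsilon D^2+s^2/(4\varepsilon D^2)$ for $D>0$, Theorem 2(c) implies that for every $\varepsilon>0$,
$$\log\tau(e^v)\le\varepsilon\|\nabla v\|_2^2+C'_\varepsilon\qquad(v\in\mathcal A,\ \tau(v)=0). \tag{9}$$

We need one more standard consequence of (8).

**Lemma 6.** *If $u\in\mathcal A$ and $f:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz, then $\|\nabla f(u)\|_2^2\le-\tau(f(u)\Delta u)$.*

*Proof.* Let $\alpha_t=\exp(t\delta_j)$, a trace-preserving automorphism. By (8),
$$\|\alpha_tf(u)-f(u)\|_2^2\le\tau\bigl((\alpha_tf(u)-f(u))(\alpha_tu-u)\bigr)=\tau\bigl(f(u)(2u-\alpha_tu-\alpha_{-t}u)\bigr).$$
Divide by $t^2$ and let $t\to0$, applying Fatou's lemma to the Fourier series on the left. Then sum over $j=1,2$. ∎

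## 4. Proof of Theorem 1

We repeatedly use that $\tau(xy)\ge0$ for $x,y\ge0$, and that for continuous $f$,
$$\tau\bigl(f(u)(h\circ e^u)\bigr)=\tau\bigl(f(u)(h\star e^u)\bigr)=\tau(hf(u)e^u). \tag{10}$$
We write $h=h_+-h_-$ for the decomposition into positive and negative parts.

### 4.1. Necessity and uniqueness

Taking the trace of (1) gives $\tau(he^u)=\tau(a)$. If $h$ is semidefinite, $\tau(he^u)$ is nonzero and has the sign of $\tau(h)$. This proves necessity in (a), and shows that $h$ is indefinite in (c).

If $a=0$, then (10), integration by parts and Duhamel's formula give
$$\tau(h)=\tau(e^{-u}\Delta u)=-\sum_j\tau\bigl(\delta_j(e^{-u})\,\delta_ju\bigr)=\sum_j\int_0^1\bigl\|e^{-su/2}(\delta_ju)e^{-(1-s)u/2}\bigr\|_2^2\,ds .$$
The right side is positive unless $u$ is a scalar, and a scalar solution would force $h=0$. This proves necessity in (c).

Suppose $h=\mu>0$ is a scalar and $u,u'$ are solutions. By (8),
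$$-\|\nabla(u-u')\|_2^2=\mu\,\tau\bigl((u-u')(e^u-e^{u'})\bigr)\ge\mu e^{-\max(\|u\|,\|u'\|)}\|u-u'\|_2^2 .$$
So $u=u'$.

### 4.2. A fixed-point problem

Define $G$ by $G1=0$ and $GW_k=-W_k/(4\pi^2(k_1^2+k_2^2))$ for $k\neq0$. Then $\Delta Gx=x-\tau(x)$, and $G$ preserves self-adjointness. By (7), $G:L^2\to A_\theta$ is compact. Since $|\hat x(k)|\le\|x\|_1$, we also have
$$\|Gx\|_2\le C\|x\|_1. \tag{11}$$

Let $X=\{v\in A_\theta:v=v^*,\ \tau(v)=0\}$, with the $C^*$-norm. Put
$$\mathcal S=\{(\lambda,v)\in[0,\infty)\times X:\ v=G(\lambda h\circ e^v-a)\},\qquad m(\lambda,v)=\lambda\tau(he^v).$$
The only point of $\mathcal S$ with $\lambda=0$ is $(0,-Ga)$.

Regularity follows from Rosenberg's bootstrap. For $r\geq0$, the norm $\sum_k(1+|k|)^r|\hat x(k)|$ defines a Banach algebra $\mathcal B_r$. The maps $G:L^2\to\mathcal B_0$ and $G:\mathcal B_r\to\mathcal B_{r+2}$ are bounded. If $(\lambda,v)\in\mathcal S$, then $v\in\mathcal B_0$. If $v\in\mathcal B_r$, then $e^v\in\mathcal B_r$, and so $v\in\mathcal B_{r+2}$. Thus $v\in\mathcal A$, and every $\mathcal B_r$-norm of $v$ is bounded on bounded subsets of $\mathcal S$.

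If $(\lambda,v)\in\mathcal S$ and $\lambda>0$, then $u=v+\log\lambda$ satisfies
$$\Delta u=h\circ e^u-a+\tau(a)-m(\lambda,v). \tag{12}$$
So the solutions of (1) correspond exactly to the points of $\mathcal S$ with $\lambda>0$ and $m=\tau(a)$.

### 4.3. A priori estimates

The first estimate excludes blow-up with bounded mass. This is the step that uses irrationality.

**Lemma 7.** *For every $K>0$, the set of $(\lambda,v)\in\mathcal S$ with $\lambda\tau(|h|e^v)\le K$ is bounded.*

*Proof.* Constants may depend on $\theta,h,a,K$. Let $R=\|v\|$. From $\lambda e^{-R}\tau(|h|)\le K$ we get $\lambda\le Ce^R$. Hence
$$\|\Delta v\|_2\le\|\lambda h\circ e^v-a\|_2\le Ce^{2R}.$$

Since $-Re^v\le ve^v\le Re^v$, we have $|\tau(h_\pm ve^v)|\le R\,\tau(h_\pm e^v)$. With $K'=K+\|a\|$, it follows that
$$\|\nabla v\|_2^2=-\tau(v\Delta v)=-\lambda\tau(hve^v)+\tau(av)\le K'R .$$

Now apply (6) and (7) with $N=e^{2R}$ and $\varepsilon=1/(8K')$:
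$$R\le\bigl((C_\varepsilon+2\varepsilon R)K'R\bigr)^{1/2}+C\le(C_\varepsilon K'R)^{1/2}+\tfrac12R+C .$$
This bounds $R$, and hence also $\lambda$. ∎

For semidefinite $h$, the mass $\lambda\tau(|h|e^v)$ equals $|m|$. For indefinite $h$ we must exclude large positive and negative masses that cancel.

**Lemma 8.** *Let $h$ be indefinite and invertible, and let $M\ge0$. Then $\lambda\tau(e^v)$ is bounded on $\{(\lambda,v)\in\mathcal S:m\ge-M\}$.*

*Proof.* Constants may depend on $h,a,M$. We may assume $\lambda>0$. Put $\ell=\log\lambda$, $u=v+\ell$ and $Z=\tau(e^u)$.

*Step 1: $Z\le C(1+\|v\|_1)$.* Let $p$ be the spectral projection of $h$ for $(-\infty,0)$. It belongs to $\mathcal A$, because $h$ is invertible and $A_\theta^\infty$ is closed under holomorphic functional calculus. Also $0<\tau(p)<1$.

The element $y=\tau(p)-p$ has trace zero and commutes with $h$. For some scalar $c>0$,
$$yh=\tau(p)h_++(1-\tau(p))h_-\ge c .$$
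Multiplying (12) by $y$ and taking the trace gives
$$cZ\le\tau(yhe^u)=\tau(v\Delta y)+\tau(ya)\le C(1+\|v\|_1).$$

*Step 2: $\|v\|_1\le C(1+Z)^{2/3}$.* By (11), $\|v\|_2\le C(1+Z)$. By Jensen's inequality, $\tau(u_+)\le\log(1+Z)$.

For $T\ge1$ define
$$g(t)=\max\bigl(\ell-T,\min(t,\ell+T)\bigr),\qquad f(t)=g(\min(t,0))-g(0).$$
The function $f$ is nondecreasing and $1$-Lipschitz, and it vanishes on $[0,\infty)$. It satisfies $-2T\le f\le0$ and $|f(t)|e^t\le1$. By Lemma 6, (10), (12) and the assumption $m\ge-M$,
$$\begin{aligned}\|\nabla f(u)\|_2^2&\le-\tau(hf(u)e^u)+\tau\bigl((a-\tau(a))f(u)\bigr)+m\,\tau(f(u))\\&\le\|h\|+4T\|a\|+2TM .\end{aligned}$$
The Poincaré inequality $\|x-\tau(x)\|_2\le\|\nabla x\|_2$ then gives $\|f(u)-\tau(f(u))\|_1\le C\sqrt T$.

For all real $t$,
$$|t-g(0)-f(t)|\le|t-g(t)|+|g(t)-g(\min(t,0))|\le(t-\ell)^2/T+t_+ .$$
Apply this to $u$. The map $x\mapsto x-\tau(x)$ kills constants, sends $u$ to $v$, and has norm at most $2$ for $\|\cdot\|_1$. Therefore
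$$\|v\|_1\le C\sqrt T+2\|v\|_2^2/T+2\log(1+Z).$$
Taking $T=(1+Z)^{4/3}$ proves Step 2.

The two steps give $Z\le C(1+Z)^{2/3}$, so $Z$ is bounded. ∎

### 4.4. Existence and compactness

We use the Leray–Schauder continuation theorem in the following form [Ra, Theorem 3.2]. Let $X$ be a real Banach space. Let $\Phi:[0,\infty)\times X\to X$ be continuous and send bounded sets to relatively compact sets, with $\Phi(0,\cdot)\equiv w$ constant. Then the connected component of $(0,w)$ in $\{(\lambda,v):v=\Phi(\lambda,v)\}$ is unbounded.

This applies to $\Phi(\lambda,v)=G(\lambda h\circ e^v-a)$. So $\mathcal S$ contains an unbounded connected set $\mathcal C$ through $(0,-Ga)$. Its image $m(\mathcal C)$ is an interval containing $0$.

**(a)** By Lemma 7, $|m|$ is unbounded on $\mathcal C$. Hence $m(\mathcal C)=[0,\infty)$ if $h\ge0$, and $m(\mathcal C)=(-\infty,0]$ if $h\le0$. If $\tau(h)\tau(a)>0$, some point of $\mathcal C$ therefore has $m=\tau(a)\ne0$. At that point $\lambda>0$, so it gives a solution.

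Lemma 7 also shows that $\mathcal S\cap\{m=\tau(a)\}$ is bounded. On this set $\lambda=\tau(a)/\tau(he^v)$ is bounded away from $0$. By §4.2, the solutions of (1) are bounded in every $\mathcal B_r$. They form a closed bounded subset of the space $A_\theta^\infty$ of rapidly decreasing sequences, and hence a compact one.

**(b)** By Lemmas 8 and 7, each set $\mathcal S\cap\{m\ge-M\}$ is bounded. Hence $m(\mathcal C)\supset(-\infty,0]$. A point with $m=\tau(a)<0$ gives a solution.

**(c)** Let $a=0$, and let $h$ be indefinite and invertible with $\tau(h)>0$. The continuous function $\tau(he^v)$ on $\mathcal C$ is positive at $(0,0)$. It is negative somewhere, because $m(\mathcal C)\supset(-\infty,0]$ as in (b). So it vanishes at a point of $\mathcal C$ other than $(0,0)$. At that point $\lambda>0$ and $m=0=\tau(a)$, which gives a solution. ∎

## 5. Proof of Theorem 3

Necessity follows from (10) exactly as in §4.1. For sufficiency we adapt the minimization problems of [KW], working in the finite-dimensional spaces $X_N=\Pi_NX$.

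Put $F(v)=\tau(he^v)$. By Duhamel's formula, its derivative at $v$ is $x\mapsto\tau(x\,(h\star e^v))$. Since $h_-\ne0$, we have $\tau(he^{-th})<0$ for large $t$. Subtracting the trace from $-th$ and truncating its Fourier series gives $N_0$ and $w\in X_{N_0}$ with $F(w)<0$.

We claim that for all large integers $N$ there are $v_N\in X_N$ and $\lambda_N\ge0$ with
$$v_N=G\Pi_N(\lambda_Ny_N-a),\qquad \lambda_NF(v_N)=\tau(a),\qquad \|\nabla v_N\|_2+\lambda_N\le C, \tag{13}$$
where $y_N=h\star e^{v_N}$. Hölder's inequality gives $\|y_N\|_2\le\|h\|\,\|e^{v_N}\|_2$. So by (9), a bound on $\|\nabla v_N\|_2$ also bounds $\|y_N\|_2$.

*The case $\tau(a)<0$.* On $\{v\in X_N:F(v)<0\}$ consider
$$J(v)=\tfrac12\|\nabla v\|_2^2-\tau(av)-|\tau(a)|\log(-F(v)).$$
We have $-F(v)\le\|h\|\tau(e^v)$. So (9) with $\varepsilon=1/(4|\tau(a)|)$ gives
$$J(v)\ge\tfrac14\|\nabla v\|_2^2-\|a\|\,\|\nabla v\|_2-C.$$
On $\{J\le J(w)\}$ we therefore have $\|\nabla v\|_2\le C$, and then $-F(v)\ge c>0$, uniformly in $N\geq N_0$. Thus $J$ has a minimizer $v_N$. Its Euler–Lagrange equation gives (13) with $\lambda_N=\tau(a)/F(v_N)$.

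*The case $a=0$.* Let $v_N$ minimize $\frac12\|\nabla v\|_2^2$ on $\{v\in X_N:F(v)\le0\}$. Then $\|\nabla v_N\|_2\le\|\nabla w\|_2$. Since $F(0)=\tau(h)>0$, we have $v_N\neq0$. Also $F(v_N)=0$, since otherwise we could shrink $v_N$. The Fritz John multiplier rule gives $\gamma_N\in[0,1]$ with
$$\gamma_N\Delta v_N=(1-\gamma_N)\Pi_Ny_N .$$
Here we used $\tau(y_N)=F(v_N)=0$.

Suppose $\gamma_N\to0$ along a subsequence. Then every Fourier coefficient of $y_N$ tends to $0$, so $y_N\to0$ weakly in $L^2$. Since $H^1\subset L^2$ is compact, we may assume that $v_N$ converges in $L^2$. By (8) and the inequality $|e^{-s}-e^{-t}|^2\le|s-t|(e^{-2s}+e^{-2t})$,
$$\|e^{-v_N}-e^{-v_{N'}}\|_2^2\le\|v_N-v_{N'}\|_2\bigl(\|e^{-2v_N}\|_2+\|e^{-2v_{N'}}\|_2\bigr).$$
So $e^{-v_N}$ converges in $L^2$, by (9). Then (10) gives $\tau(h)=\tau(e^{-v_N}y_N)\to0$, a contradiction. Hence $\liminf\gamma_N>0$, and (13) holds with $\lambda_N=(1-\gamma_N)/\gamma_N$.

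*Passing to the limit.* Since $G:L^2\to A_\theta$ is compact, (13) yields a subsequence with $v_N\to v$ in $C^*$-norm and $\lambda_N\to\lambda$. Then
$$v=G(\lambda h\star e^v-a),\qquad\lambda F(v)=\tau(a).$$
If $\tau(a)<0$, this forces $\lambda>0$. If $a=0$ and $\lambda=0$, then $v=0$, contradicting $F(v)=\lim F(v_N)=0$. So $\lambda>0$ in both cases. The bootstrap of §4.2 applies unchanged and gives $v\in\mathcal A$. Thus $u=v+\log\lambda$ is a solution. ∎
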